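\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the double regularity of the pressure]{A short proof of the double H\"older regularity\\ of the pressure in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u\in C^\gamma(\Omega)$, with $\gamma\in(0,\frac12]$, be a divergence-free vector field tangent to the boundary of a bounded $C^{2,1}$ domain. De Rosa, Latocca and Stefani showed by pseudodifferential calculus that the associated Euler pressure lies in the H\"older--Zygmund space $C^{2\gamma}_*(\Omega)$. We give a short proof of their theorem, including the endpoint $\gamma=\frac12$. It consists in testing the pressure equation with a bump function plus its mirror image across the boundary, and summing the resulting bound over dyadic scales. The only elliptic estimate we quote is the classical $W^{2,m}$ bound for the Neumann problem. The domain need not be simply connected, and a small change in the argument covers $C^{1,1}$ boundaries.
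\end{abstract}

\maketitle

\section{Introduction}

An ideal incompressible fluid filling a bounded domain $\Omega\subset\R^d$, $d\ge2$, moves according to the \emph{Euler equations}
\begin{equation}\label{E}
\left\{\begin{array}{rcll}
\partial_t u+\diver(u\otimes u)+\nabla p&=&0&\text{in }\Omega\times(0,T)\\[1mm]
\diver u&=&0&\text{in }\Omega\times(0,T)\\[1mm]
u\cdot n&=&0&\text{on }\partial\Omega\times(0,T).
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $p$ is the pressure and $n$ is the exterior unit normal. This note concerns the spatial regularity of $p$ at a fixed time, so the time variable will not appear again.

\subsection{The pressure equation}
For smooth solutions, the divergence and the normal component of the momentum equation give $-\Delta p=\diver\diver(u\otimes u)$ in $\Omega$ and $\partial_np=u\otimes u:\nabla n$ on $\partial\Omega$. When $u$ is only H\"older continuous, $\partial_np$ may fail to exist \cite{BBT}. As in \cite{DLS1,DLS2}, we therefore look for $p\in C^0(\overline\Omega)$ such that
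\begin{equation}\label{weak}
-\int_\Omega p\,\Delta\varphi+\int_{\partial\Omega}p\,\partial_n\varphi=\int_\Omega u\otimes u:H\varphi
\qquad\text{for all }\varphi\in C^2(\overline\Omega),
\end{equation}
where $H\varphi$ is the Hessian of $\varphi$. This is the identity obtained by testing \eqref{E} with $\nabla\varphi$.

\subsection{Previous results}
In the absence of a boundary, the pressure of a $C^\gamma$ velocity has $2\gamma$ derivatives. This was noticed by Silvestre \cite{S}, and other proofs were given by Isett \cite{I}, Constantin \cite{C}, and Colombo and De Rosa \cite{CD}.

In bounded domains, the bound $p\in C^\gamma(\Omega)$ is due to Bardos and Titi \cite{BT} for $d=2$, to Bardos, Boutros and Titi \cite{BBT} for $d=3$, and to De Rosa, Latocca and Stefani \cite{DLS1} in every dimension. The last paper also doubles the exponent when $\gamma>\frac12$. The range $\gamma\le\frac12$ was settled by the same three authors in \cite{DLS2}, through geodesic coordinates, a pseudodifferential parametrix and Littlewood--Paley theory. Later, Li and Wang \cite{LW} gave a Green function argument for $\gamma<\frac12$ and $d\ge3$ in $C^2$ domains. Their estimate is an interior one, with a constant depending on the distance to $\partial\Omega$. We know of no proof of the estimate up to the boundary other than the one in \cite{DLS2}.

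\subsection{Main result}
We give a new proof of the following statement, which is \cite[Theorem~1.1]{DLS2} without the assumption that $\Omega$ be simply connected. The norms are recalled in Section~\ref{s:norms}.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^d$ be a bounded connected open set of class $C^{2,1}$ and let $\gamma\in(0,\frac12]$. Suppose that $u\in C^\gamma(\Omega)$ satisfies $\diver u=0$ in $\mathcal D'(\Omega)$ and $u\cdot n=0$ on $\partial\Omega$. Then \eqref{weak} has exactly one solution $p\in C^0(\overline\Omega)$ with zero average, and
\begin{equation}\label{main_est}
\|p\|_{C^{2\gamma}_*(\Omega)}\le C\|u\|_{C^\gamma(\Omega)}^2,
\end{equation}
with $C$ depending only on $\Omega$ and $\gamma$. Here $C^{2\gamma}_*=C^{2\gamma}$ if $\gamma<\frac12$, while $C^1_*$ is the Zygmund class.
\end{theorem}

The idea is as follows. Take a bump function at scale $r$ and add to it its mirror image across $\partial\Omega$. The sum has zero normal derivative, and this operation commutes with the Laplacian up to a relative error $O(r)$. When we insert the sum in \eqref{weak}, we may replace $u\otimes u$ by $(u-c)\otimes(u-c)$, which has size $r^{2\gamma}$ if $c$ is a nearby value of $u$. The price is a boundary term containing $c\cdot n$, and this too is $O(r)$ if the value $c$ is taken on the boundary. Since $2\gamma\le1$, neither error exceeds the main term. It then remains to sum over dyadic scales.

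Each of these devices has a history. Subtracting a constant from $u$ is the mechanism behind \cite{S,C,CD}, and our argument away from the boundary is close to Constantin's local formulas \cite{C}. The proof in \cite{DLS2} also uses an even reflection, applied to the solution in geodesic coordinates. Reflecting the test function across a curved boundary is a device of Gr\"uter and Jost \cite{GJ} from the theory of varifolds. The dyadic summation is a case of the description of H\"older--Zygmund spaces by local means \cite{T}, and existence is obtained by transposition \cite{LM}. Our contribution is to combine them so that the curved boundary is handled by the chain rule and the divergence theorem.

\subsection{Organization of the paper}
In Section~\ref{s:prelim} we fix notation and reduce Theorem~\ref{t:main} to one regularity estimate, Theorem~\ref{t:reg}. That estimate is proved in Sections~\ref{s:scale} and~\ref{s:sum}. Section~\ref{s:final} compares the argument with \cite{DLS2} and extends it to $C^{1,1}$ domains.

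\section{Preliminaries}\label{s:prelim}

From now on $\Omega$, $\gamma$ and $u$ are as in Theorem~\ref{t:main}. We write $A\lesssim B$, or $A=O(B)$, when $|A|\le CB$ with a constant depending only on $\Omega$, $\gamma$ and the Lebesgue exponents involved.

\subsection{H\"older--Zygmund norms}\label{s:norms}
Set $D_hf(x)=f(x+h)-f(x)$ and $D^2_hf(x)=f(x+h)+f(x-h)-2f(x)$. For $0<s<1$ we let $C^s_*(\Omega)=C^s(\Omega)$. The norms are
\[
\|f\|_{C^s(\Omega)}=\|f\|_{L^\infty(\Omega)}+\sup_{\substack{x,\,x+h\in\Omega\\h\ne0}}\frac{|D_hf(x)|}{|h|^s},
\qquad
\|f\|_{C^1_*(\Omega)}=\|f\|_{L^\infty(\Omega)}+\sup_{\substack{x,\,x\pm h\in\Omega\\h\ne0}}\frac{|D^2_hf(x)|}{|h|}.
\]
We identify $C^{1,1}(\overline\Omega)$ with $W^{2,\infty}(\Omega)$.

\subsection{The mirror map}\label{s:mirror}
For $y\in\overline\Omega$ let $\rho(y)=\dist(y,\partial\Omega)$. Fix $\delta\in(0,1)$ so small that $(z,t)\mapsto z-tn(z)$ is a $C^{1,1}$ diffeomorphism of $\partial\Omega\times[-\delta,\delta]$ onto the closed $\delta$-neighbourhood of $\partial\Omega$ (see \cite[Section~14.6]{GT}). On the collar $U=\{y\in\overline\Omega:\rho(y)\le\delta\}$ we have $\rho(z-tn(z))=t$ and $\nabla\rho(z-tn(z))=-n(z)$. In particular $\nabla\rho\in C^{1,1}(U)$. The \emph{mirror image} of $y\in U$ is the point
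\[
y^*=y-2\rho(y)\nabla\rho(y).
\]
The map $y\mapsto y^*$ is of class $C^{1,1}$, and
\begin{equation}\label{mirror_dist}
|y^*-y|=2\rho(y),\qquad\dist(y^*,\Omega)=\rho(y).
\end{equation}
Its Jacobian matrix is $J=I-2\nabla\rho\otimes\nabla\rho-2\rho H\rho$. Since $I-2\nabla\rho\otimes\nabla\rho$ is an orthogonal reflection,
\begin{equation}\label{mirror_jac}
JJ^T=I+O(\rho)\quad\text{in }U,\qquad Jn=-n\quad\text{on }\partial\Omega.
\end{equation}

The assumptions on $u$ imply that
\begin{equation}\label{divfree}
\int_\Omega u\cdot\nabla f=0\qquad\text{for every Lipschitz }f\colon\overline\Omega\to\R.
\end{equation}
Indeed, the identity holds for the compactly supported functions $f\chi_\eps$ with $\chi_\eps=\min\{1,(\rho/\eps-1)_+\}$, and $\int_\Omega f\,u\cdot\nabla\chi_\eps\to0$ as $\eps\to0$ because $u\cdot\nabla\rho$ is continuous in $U$ and vanishes on $\partial\Omega$.

\subsection{The Neumann problem}
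We quote the following classical result from \cite{ADN} and \cite[Section~2.4]{G}. (In \cite{G} the operator has a zeroth-order term, which is removed by the Fredholm alternative.)

\begin{theorem}\label{t:neumann}
Let $\Omega$ be a bounded connected open set of class $C^{1,1}$ and let $1<m<\infty$. For every $f\in L^m(\Omega)$ there is a unique $\mathcal Nf\in W^{2,m}(\Omega)$ with zero average such that
\[
\Delta\mathcal Nf=f-\frac1{|\Omega|}\int_\Omega f\quad\text{in }\Omega,\qquad\partial_n\mathcal Nf=0\quad\text{on }\partial\Omega.
\]
Moreover, $\|\mathcal Nf\|_{W^{2,m}(\Omega)}\lesssim\|f\|_{L^m(\Omega)}$.
\end{theorem}

\subsection{Reduction to a regularity estimate}
If only test functions with zero normal derivative are used, the pressure equation makes sense for integrable $p$ and reads
\begin{equation}\label{reduced}
\int_\Omega\big(p\,\Delta\varphi+u\otimes u:H\varphi\big)=0
\qquad\text{for all }\varphi\in C^{1,1}(\overline\Omega)\text{ with }\partial_n\varphi=0\text{ on }\partial\Omega.
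\end{equation}

\begin{theorem}\label{t:reg}
Let $q\in(d,\infty]$ and let $p\in L^q(\Omega)$ satisfy \eqref{reduced}. Set
\[
s=\min\Big\{2\gamma,\,1-\frac dq\Big\},\qquad M=\|u\|^2_{C^\gamma(\Omega)}+\|p\|_{L^q(\Omega)}.
\]
Then $p$ has a representative in $C^0(\overline\Omega)$, and $\|p\|_{C^s_*(\Omega)}\lesssim M$.
\end{theorem}

We postpone the proof and first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textit{Step 1: construction of $p$ and proof of \eqref{main_est}.}
Let $m$ be the exponent conjugate to $2d$. By Theorem~\ref{t:neumann} and $L^m$--$L^{2d}$ duality, there is $p$ with $\|p\|_{L^{2d}(\Omega)}\lesssim\|u\|_{L^\infty(\Omega)}^2$ such that
\[
\int_\Omega pf=-\int_\Omega u\otimes u:H\mathcal Nf\qquad\text{for all }f\in L^m(\Omega).
\]
The choice $f=1$ shows that $p$ has zero average, and the choice $f=\Delta\varphi$ gives \eqref{reduced}. By Theorem~\ref{t:reg} with $q=2d$, we have $p\in C^0(\overline\Omega)$ and $\|p\|_{L^\infty(\Omega)}\lesssim\|u\|^2_{C^\gamma(\Omega)}$. We can then apply the same theorem with $q=\infty$, for which $s=2\gamma$, and we obtain \eqref{main_est}.

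\smallskip
\textit{Step 2: $p$ solves \eqref{weak}.}
By density we may assume $\varphi\in C^\infty(\overline\Omega)$. We remove its normal derivative in a thin layer. Fix a smooth $\theta\colon[0,\infty)\to\R$ with $\theta(0)=0$, $\theta'(0)=1$ and $\theta=0$ on $[1,\infty)$. For $\eps<\delta$ set
\[
g=\nabla\rho\cdot\nabla\varphi\in C^{1,1}(U),\qquad w_\eps=\eps\,\theta(\rho/\eps)\,g,
\]
with $w_\eps=0$ outside $U$. On $\partial\Omega$ we have $\partial_nw_\eps=-g=\partial_n\varphi$, so $\varphi-w_\eps$ is admissible in \eqref{reduced}. The function $w_\eps$ vanishes outside the layer $\{\rho<\eps\}$, which has volume $O(\eps)$, and there
\begin{equation}\label{layer}
Hw_\eps=\eps^{-1}\theta''(\rho/\eps)\,g\,\nabla\rho\otimes\nabla\rho+R_\eps,
\end{equation}
with $R_\eps$ bounded uniformly in $\eps$. By \eqref{reduced} and the coarea formula,
\begin{align*}
\int_\Omega\big(p\,\Delta\varphi+u\otimes u:H\varphi\big)
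&=\int_\Omega\big(p\,\Delta w_\eps+u\otimes u:Hw_\eps\big)\\
&=\int_0^1\theta''(t)\bigg(\int_{\{\rho=\eps t\}}g\,\big(p+(u\cdot\nabla\rho)^2\big)\bigg)\,dt+o(1)
\end{align*}
as $\eps\to0$. Now $p$ is continuous, $u\cdot\nabla\rho=0$ on $\partial\Omega$, and $\int_0^1\theta''=-1$. Hence the last line tends to $-\int_{\partial\Omega}gp=\int_{\partial\Omega}p\,\partial_n\varphi$, which proves \eqref{weak}.

\smallskip
\textit{Step 3: uniqueness.}
The difference $v$ of two continuous zero-average solutions satisfies $\int_\Omega v\,\Delta\varphi=\int_{\partial\Omega}v\,\partial_n\varphi$ for all $\varphi\in C^2(\overline\Omega)$. By density and the trace theorem this extends to all $\varphi\in W^{2,2}(\Omega)$. Taking $\varphi=\mathcal Nv$ gives $\int_\Omega v^2=0$.
\end{proof}

\section{Regularity, part 1: the estimate at one scale}\label{s:scale}

Given a function $\zeta$ on $\R^d$, we define its \emph{folding} $S\zeta\colon\overline\Omega\to\R$ by
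\[
S\zeta(y)=\begin{cases}\zeta(y)+\zeta(y^*)&\text{if }y\in U,\\ \zeta(y)&\text{if }y\in\overline\Omega\setminus U.\end{cases}
\]
The goal of this section is the following bound, which holds for interior and boundary balls alike.

\begin{prop}\label{p:scale}
Let $p$, $s$ and $M$ be as in Theorem~\ref{t:reg}. If $x\in\overline\Omega$, $0<r\le\delta$ and $\zeta\in C^\infty_c(B_r(x))$, then
\[
\Big|\int_\Omega p\,S(\Delta\zeta)\Big|\lesssim M\,r^{d+s}\,\|H\zeta\|_{L^\infty}.
\]
\end{prop}

We need two lemmas. The first says that folding produces admissible test functions and almost commutes with the Laplacian.

\begin{lemma}[Folding]\label{l:fold}
Let $x\in\overline\Omega$, $0<r\le\delta$ and $\zeta\in C^\infty_c(B_r(x))$, with $|H\zeta|\le1$. Then $\varphi=S\zeta$ belongs to $C^{1,1}(\overline\Omega)$ and $\partial_n\varphi=0$ on $\partial\Omega$. Both $\varphi$ and $S(\Delta\zeta)$ are supported in $B_{3r}(x)$, and almost everywhere in $\Omega$
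\[
|\nabla\varphi|\lesssim r,\qquad|H\varphi|\lesssim1,\qquad|\Delta\varphi-S(\Delta\zeta)|\lesssim r.
\]
\end{lemma}

\begin{proof}
Set $\zeta^*(y)=\zeta(y^*)$ for $y\in U$. If $y^*$ lies in the support of $\zeta$, then \eqref{mirror_dist} gives $\rho(y)\le|y^*-x|<r$, and hence $|y-x|<3r$. This proves the claim about supports. It also shows that $\zeta^*$ vanishes near $\{\rho=\delta\}$, so $\varphi\in C^{1,1}(\overline\Omega)$. Since $\zeta$ has compact support in $B_r(x)$, we have $|\nabla\zeta|\le r$, and the chain rule yields
\[
\nabla\zeta^*=J^T\,\nabla\zeta(y^*),\qquad H\zeta^*=J^T\,H\zeta(y^*)\,J+O(r).
\]
The bounds on $\nabla\varphi$ and $H\varphi$ follow. On $\partial\Omega$ we have $y^*=y$, so \eqref{mirror_jac} gives $\partial_n\zeta^*=\nabla\zeta\cdot Jn=-\partial_n\zeta$. Finally, we take the trace of $H\zeta^*$ and use \eqref{mirror_jac} where $\rho<r$, to get
\[
\Delta\zeta^*=JJ^T:H\zeta(y^*)+O(r)=(\Delta\zeta)(y^*)+O(r).\qedhere
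\]
\end{proof}

The second lemma is the source of the doubled exponent.

\begin{lemma}[Cancellation]\label{l:cancel}
Let $x\in\overline\Omega$ and $r>0$. If $\varphi\in C^{1,1}(\overline\Omega)$ is supported in $B_r(x)$, with $|\nabla\varphi|\le r$ and $|H\varphi|\le1$, then
\[
\Big|\int_\Omega u\otimes u:H\varphi\Big|\lesssim\|u\|^2_{C^\gamma(\Omega)}\,\big(r^{d+2\gamma}+r^{d+1}\big).
\]
\end{lemma}

\begin{proof}
For every constant vector $c$,
\[
u\otimes u:H\varphi=(u-c)\otimes(u-c):H\varphi+(2u-c)\cdot\nabla(c\cdot\nabla\varphi).
\]
Integrating, and using \eqref{divfree} and the divergence theorem on the last term, we find
\begin{equation}\label{identity}
\int_\Omega u\otimes u:H\varphi=\int_\Omega(u-c)\otimes(u-c):H\varphi-\int_{\partial\Omega}(c\cdot n)(c\cdot\nabla\varphi).
\end{equation}
Choose $c=u(z)$, where $z$ is a point of $\partial\Omega\cap B_r(x)$ if this set is not empty, and $z=x$ otherwise. In both cases $|u-c|\lesssim\|u\|_{C^\gamma(\Omega)}r^\gamma$ in $\Omega\cap B_r(x)$, so the first term on the right of \eqref{identity} is $O(\|u\|^2_{C^\gamma(\Omega)}r^{d+2\gamma})$.

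In the second case the boundary term vanishes. In the first case $c\cdot n(z)=0$, and since $n$ is Lipschitz,
\[
|c\cdot n(y)|=|c\cdot(n(y)-n(z))|\lesssim|c|\,r\qquad\text{for }y\in\partial\Omega\cap B_r(x).
\]
As $\partial\Omega\cap B_r(x)$ has area $O(r^{d-1})$ and $|\nabla\varphi|\le r$, the boundary term is $O(|c|^2r^{d+1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:scale}]
We may assume $\|H\zeta\|_{L^\infty}=1$. By Lemma~\ref{l:fold} we can use $\varphi=S\zeta$ in \eqref{reduced}, so
\[
\int_\Omega p\,S(\Delta\zeta)=-\int_\Omega u\otimes u:H\varphi+\int_\Omega p\,\big(S(\Delta\zeta)-\Delta\varphi\big).
\]
We bound the first term by Lemma~\ref{l:cancel}, applied in $B_{3r}(x)$ to a fixed multiple of $\varphi$. We bound the second by Lemma~\ref{l:fold} and H\"older's inequality. This gives
\[
\Big|\int_\Omega p\,S(\Delta\zeta)\Big|\lesssim\|u\|^2_{C^\gamma(\Omega)}\big(r^{d+2\gamma}+r^{d+1}\big)+\|p\|_{L^q(\Omega)}\,r^{d+1-d/q}\lesssim M\,r^{d+s}.\qedhere
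\]
\end{proof}

\section{Regularity, part 2: summing the scales}\label{s:sum}

For a function $f$ on $\R^d$ write $f_r=r^{-d}f(\cdot/r)$. Fix a radial $\eta\in C^\infty_c(B_1)$ with $\int\eta=1$. The function $\eta_{1/2}-\eta$ is radial and has zero integral. By the mean value property, its Newtonian potential $\psi$ therefore belongs to $C^\infty_c(B_1)$. Rescaling the identity $\eta_{1/2}-\eta=\Delta\psi$, we get
\begin{equation}\label{newton}
\eta_{r/2}-\eta_r=r^2\Delta(\psi_r)\qquad\text{for all }r>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
\textit{Step 1: decomposition of $p$.}
Let $r_k=2^{-k}\delta$ for $k\ge0$, and define smooth functions of $z\in\R^d$ by
\[
p^{(k)}(z)=\int_\Omega p\;S\big(\eta_{r_k}(z-\cdot)\big),\qquad P_0=p^{(1)},\qquad P_k=p^{(k+1)}-p^{(k)}\quad\text{for }k\ge1.
\]
If $z\in\Omega$ and $r_k<\rho(z)$, the mirror term in $S$ vanishes and $p^{(k)}(z)=(p*\eta_{r_k})(z)$. Hence $p=\sum_{k\ge0}P_k$ almost everywhere in $\Omega$. We claim that
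\begin{equation}\label{pieces}
|\partial^\alpha P_k(z)|\lesssim M\,r_k^{s-|\alpha|}\qquad\text{whenever }|\alpha|\le2\text{ and }\dist(z,\Omega)\le r_k.
\end{equation}
For $k=0$ this follows from $\|p\|_{L^1(\Omega)}\lesssim M$, since $\delta$ is fixed. For $k\ge1$, \eqref{newton} gives
\[
\partial^\alpha P_k(z)=\int_\Omega p\,S(\Delta\zeta),\qquad\text{where }\zeta=r_k^2\,(\partial^\alpha\psi_{r_k})(z-\cdot).
\]
If $x\in\overline\Omega$ is such that $|z-x|\le r_k$, then $\zeta\in C^\infty_c(B_{2r_k}(x))$, with $2r_k\le\delta$ and $\|H\zeta\|_{L^\infty}\lesssim r_k^{-d-|\alpha|}$. Thus \eqref{pieces} follows from Proposition~\ref{p:scale}.

\smallskip
\textit{Step 2: summation.}
By \eqref{pieces} with $\alpha=0$, the series $\sum_kP_k$ converges uniformly on $\overline\Omega$. Its sum is a continuous representative of $p$, and $\|p\|_{L^\infty(\Omega)}\lesssim M$.

Let $j=1$ if $s<1$ and $j=2$ if $s=1$, and write $D^1_h=D_h$. Take $x$ and $h\ne0$ such that the points entering $D^j_hp(x)$ belong to $\Omega$. If $r_k<|h|$, we use \eqref{pieces} with $\alpha=0$ at each of these points. If $r_k\ge|h|$, then \eqref{pieces} holds on the whole segment $[x-h,x+h]$, whether or not the segment lies in $\Omega$, and we use Taylor's formula. Since $0<s<j$, we obtain
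\[
|D^j_hp(x)|\lesssim M\sum_{r_k<|h|}r_k^s+M|h|^j\sum_{r_k\ge|h|}r_k^{s-j}\lesssim M|h|^s.
\]
This proves Theorem~\ref{t:reg}, and with it Theorem~\ref{t:main}.
\end{proof}

\section{Final comments and extensions}\label{s:final}

\subsection{Comparison with \texorpdfstring{\cite{DLS2}}{the original proof}}
The original proof approximates $u$ by smooth tangent divergence-free fields, treats the interior separately, subtracts the Neumann datum, and reflects $u$, $p$ and the metric in geodesic coordinates. The resulting operator has Lipschitz coefficients. It is inverted by symbol smoothing and a parametrix, the right-hand side is estimated by a trilinear Littlewood--Paley decomposition, and a compactness argument removes the lower-order term.

Above, all derivatives stay on the test function, so $u$ is never approximated or extended. The Laplacian is used only in Euclidean coordinates, where \eqref{newton} takes the place of the parametrix, and the identity \eqref{identity} takes the place of the frequency analysis. The errors of relative size $r$ confine the method to $\gamma\le\frac12$. For larger exponents see \cite{DLS1}.

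\subsection{Rougher domains}
The case of $C^2$ boundaries was left open in \cite{DLS2}. It is enough to regularize the normal at the scale of the distance to the boundary, in the spirit of the regularized distance \cite{L}.

\begin{theorem}\label{t:C11}
Theorem~\ref{t:main} remains true if $\Omega$ is only of class $C^{1,1}$.
\end{theorem}

\begin{proof}
For small $\delta$, the description of the collar $U$ in Section~\ref{s:mirror} is still valid, except that the normal map is only bi-Lipschitz and $\nabla\rho$ is only Lipschitz \cite[Chapter~7]{DZ}. Third derivatives of $\rho$ were used in just two places: to know that $y\mapsto y^*$ is $C^{1,1}$, and to bound $R_\eps$ in \eqref{layer}.

Let $N$ be a bounded Lipschitz extension of $\nabla\rho|_U$ to $\R^d$, and set $F(y,t)=(N*\eta_t)(y)$ for $t>0$. Then $|F-N|\lesssim t$, $|\nabla_{y,t}F|\lesssim1$ and $|\nabla^2_{y,t}F|\lesssim1/t$. So the field $\nu(y)=F(y,\rho(y))$, equal to $-n$ on $\partial\Omega$, satisfies
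\[
|\nu-\nabla\rho|\lesssim\rho,\qquad|\nabla\nu|\lesssim1,\qquad|\nabla^2\nu|\lesssim1/\rho\qquad\text{a.e.\ in }U.
\]
Redefine $y^*=y-2\rho(y)\nu(y)$. This map is $C^{1,1}$ and its Jacobian matrix is $I-2\nabla\rho\otimes\nabla\rho+O(\rho)$, so \eqref{mirror_jac} holds. The new mirror image differs from the old one by $O(\rho^2)$. After decreasing $\delta$, we thus have $|y^*-y|\le\frac52\rho(y)$ and $\dist(y^*,\Omega)\ge\frac12\rho(y)$ in place of \eqref{mirror_dist}. Lemma~\ref{l:fold} follows for $r\le\delta/2$, with $B_{6r}(x)$ in place of $B_{3r}(x)$. The rest of Sections~\ref{s:scale} and~\ref{s:sum} is unchanged if we take $r_k=2^{-k-1}\delta$.

In Step~2 of the proof of Theorem~\ref{t:main}, redefine $g=\nu\cdot\nabla\varphi$. This function is Lipschitz, equals $-\partial_n\varphi$ on $\partial\Omega$, and satisfies $|Hg|\le C/\rho$. Since $|\eps\,\theta(\rho/\eps)|\lesssim\rho$, we still have $w_\eps\in C^{1,1}(\overline\Omega)$, and \eqref{layer} holds with $R_\eps$ uniformly bounded. Steps~1 and~3 need no change.
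\end{proof}

We do not address the $C^{1,\alpha}$ domains with $\alpha<1$ that are discussed at the end of \cite{DLS2}.

\end{document}
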